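\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\oi}{{\bf i}}
\newcommand{\oj}{{\bf j}}
\newcommand{\ok}{{\bf k}}
\newcommand{\ol}{{\bf l}}

\title{Twistors and the massive spinning particle\\ in ten and all other dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A twistor action is found for the massive spinning particle with $\cN$-extended worldline supersymmetry in every spacetime dimension $D\ge3$. For $D=10$ we give in closed form the two-twistor octonionic action conjectured by Mezincescu, Routh and Townsend, with an anti-hermitian matrix of 22 spin-shell constraints. In contrast to $D=3,4,6$, its anticommuting variables cannot all be Lorentz scalars. We prove that the least number of twistors allowing scalar spin variables is two for $3\le D\le7$ and $D=11,12$, three for $D=8,9$, four for $D=10$, and one for $D\ge13$.
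\end{abstract}

\section{Introduction}

In spacetime dimensions $D=3,4,6,10$ a Lorentz vector is a $2\times2$ hermitian matrix over $\bR,\bC,\bH,\bO$, respectively \cite{Sudbery,Baez}, and a timelike momentum factorizes as $P=UU^\dagger$. The two columns of $U$, with their canonical conjugates, make up a pair of twistors. For the three associative algebras, the ambiguity in $U$ is right multiplication by a unitary matrix. Gauging it leads to the two-twistor actions for massive particles and superparticles \cite{MRT13,RT}.

Mezincescu, Routh and Townsend \cite{MRT} applied this idea, for $D=3,4,6$, to the massive ``spinning particle'' with $\cN$ local worldline supersymmetries \cite{BDH,GT,HPPT}. They obtained an action with no fermionic gauge invariance, in which the spin variables are unconstrained Lorentz scalars with a free kinetic term. They also conjectured an extension to $D=10$ (or 10D). It would have two octonionic twistors, a traceless hermitian matrix of anticommuting variables, and an anti-hermitian matrix of 22 spin-shell constraints related to a $\Spin(9)$ gauge invariance.

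Later work has extended the two-twistor action to anti-de Sitter backgrounds \cite{ABT} and to general coadjoint orbits \cite{JO}, but only for the associative algebras. In 10D, the twistor transform of the \emph{massless} (super)particle has long been known \cite{Berkovits,Cederwall,CP}, and Boffo and Cederwall have recently used two twistors for massless particles of infinite spin \cite{BC}. For non-zero mass, Bandos and Tsulaia describe the D0-brane by sixteen constrained supertwistors built from a spinor moving frame \cite{BT}. For general $D$, Bars and Pic\'on have given a twistor transform for spinless particles, using a constrained twistor matrix whose number of columns grows with $D$ \cite{BP}. As far as we know, the conjectured 10D action has not been constructed, nor has the number of twistors needed in other dimensions been determined.

In this paper we solve both problems. We first show that a twistor action follows, in any dimension, from any choice of rest frame as a function of $U$. For 10D we find an explicit octonionic frame, which yields the action (\ref{10Dact}) below. It has the variables and constraints predicted in \cite{MRT}, and it reduces to the action of that paper on each associative subalgebra.

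One feature of the lower-dimensional actions does not survive. A generic pair of 10D spinors is fixed by a $G_2$ subgroup of the Lorentz group \cite{Hitchin}, which rotates seven of the nine spin variables. We show that \emph{no} choice of constraints allows Lorentz-scalar spin variables in 10D with fewer than four twistors. More generally, for every $\cN\ge1$, the least number of twistors that allows them is
\begin{equation}\label{table}
\begin{array}{c|ccccc}
D & 3,4,5,6,7 & 8,9 & 10 & 11,12 & \ge 13\\ \hline
n(D) & 2 & 3 & 4 & 2 & 1
\end{array}
\end{equation}
Here the momentum is assumed to be the usual spinor bilinear; the precise statement is in section \ref{sec:scalar}.

We start by removing the local supersymmetry from the standard action. We then give the general twistor construction, apply it to 10D, and derive (\ref{table}). An estimate needed for $D\ge12$ is proved in an appendix.

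\section{Spinning particle preliminaries}

With a ``mostly plus'' metric, and for mass $m>0$, the $\cN$-extended spinning particle has the Lagrangian \cite{GT,HPPT}
\begin{align}\label{start}
L={}& \dot X\cdot P+\frac i2\lambda_a\cdot\dot\lambda_a+\frac i2\xi_a\dot\xi_a-\frac12 e\,(P^2+m^2)\nonumber\\
&+i\zeta_a(\lambda_a\cdot P+m\xi_a)-if_{ab}(\lambda_a\cdot\lambda_b+\xi_a\xi_b)\,,
\end{align}
where $a,b=1,\dots,\cN$, and $\lambda_a^m,\xi_a,\zeta_a$ anticommute. We take the energy to be positive. For negative energy one reverses the sign of the spinor bilinear introduced in the next section.

On the mass shell, the general solution of the fermionic constraints is
\begin{equation}
\lambda_a=\chi_a+\frac1m P\,\xi_a\,,\qquad P\cdot\chi_a=0\,.
\end{equation}
Using $P\cdot\dot P=0$ and $P\cdot\dot\chi_a=-\dot P\cdot\chi_a$, we find that
\begin{equation}
\lambda_a\cdot\dot\lambda_a+\xi_a\dot\xi_a=\chi_a\cdot\dot\chi_a+\frac2m(\dot P\cdot\chi_a)\,\xi_a\,,\qquad
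\lambda_a\cdot\lambda_b+\xi_a\xi_b=\chi_a\cdot\chi_b\,.
\end{equation}
The kinetic terms of (\ref{start}) are therefore given by the one-form
\begin{equation}\label{theta0}
\theta_0=P\cdot dY+\frac i2\chi_a\cdot d\chi_a\,,\qquad Y=X-\frac im\chi_a\xi_a\,.
\end{equation}
The variables $\xi_a$, which the local supersymmetries shift, have dropped out. This step is implicit in \cite{MRT}.

Let $\cC_0$ be the space of $(Y,P,\chi_a)$ with $P^2=-m^2$ and $P\cdot\chi_a=0$. The only null direction of $d\theta_0$ on $\cC_0$ is $\delta Y\propto P$. The quotient by this flow is the physical phase superspace $\cM$, of graded dimension $(2D-2\,|\,\cN(D-1))$. For $\cN>1$ one must still impose the $SO(\cN)$ constraints $\chi_a\cdot\chi_b=0$. Our twistor actions will reproduce both $\cM$ and these constraint functions, so this last step is the same in either formulation.

\section{Twistor action for any $D$}\label{sec:general}

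Let $G=\Spin(1,D-1)$, taken to be connected, and let $K=\Spin(D-1)$ be its rotation subgroup. Let $\cS$ be a sum of $n$ irreducible real spinor representations of $G$, of total dimension $d$. By ``$n$ twistors'' we mean $U=(U^1,\dots,U^n)\in\cS$ together with a conjugate variable $W\in\cS^*$; the pairing is written $\langle W,U\rangle$. We set
\begin{equation}\label{PU}
P^m(U)=\sum_{I=1}^n\bar U^I\gamma^mU^I\,,\qquad \mu^2=-P^2\,.
\end{equation}
The normalization is such that, for any unit space vector $\hat e$,
\begin{equation}\label{causal}
P^0\pm\hat e\cdot\vec P=|\Pi_\pm U|^2\,,
\end{equation}
where the norm is $K$-invariant and $\Pi_\pm$ project onto the two eigenspaces of the boost along $\hat e$. Thus $P$ is never spacelike.

Let $\Omega\subset\cS$ be a non-empty connected open set on which $\mu>0$, invariant under $G$ and under positive rescalings. These transformations act transitively on the forward timelike cone, so $P$ maps $\Omega$ onto this cone and $dP$ has rank $D$. If $b(P)$ is the pure boost from rest to the direction of $P$, then every $U\in\Omega$ is uniquely of the form
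\begin{equation}\label{product}
U=\sqrt{\mu/m}\;b(P)\,U'\,,\qquad P(U')=(m,\vec0)\,.
\end{equation}
So $\Omega$ is the product of the cone with one fibre of $P$, and the fibres are connected. We call a vector field $v$ on $\Omega$ \emph{vertical} if $\delta_vP=0$.

A \emph{frame} is a set of $D-1$ orthonormal vectors $E_j(U)$, smooth in $U$ and orthogonal to $P(U)$. One always exists, since we may apply $b(P)$ to the coordinate axes; we call this the boost frame. Given any frame, we solve $P\cdot\chi_a=0$ by writing $\chi_a=E_j\psi_{ja}$. Then
\begin{equation}
\theta_0-d(Y\cdot P)=-Y\cdot dP+\langle\cA,dU\rangle+\frac i2\psi_{ja}d\psi_{ja}\,,\qquad
\langle\cA,dU\rangle:=\frac i2(E_j\cdot dE_k)\,\psi_{ja}\psi_{ka}\,.
\end{equation}
We therefore define $W$ by the incidence relation
\begin{equation}\label{incidence}
W=\widehat W+\cA\,,\qquad \langle\widehat W,dU\rangle=-Y\cdot dP\,.
\end{equation}
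It implies, for all vertical $v$, that
\begin{equation}\label{Lambda}
0=\Lambda(v):=\langle W,v\rangle-\frac i2\,\omega_{jk}(v)\,\psi_{ja}\psi_{ka}\,,\qquad \omega_{jk}(v)=E_j\cdot\delta_vE_k\,.
\end{equation}
These are the spin-shell constraints, and $d-D$ of them are independent. Promoting $W$ to an independent variable, we arrive at the action
\begin{equation}\label{genact}
S=\int\!dt\left\{\langle W,\dot U\rangle+\frac i2\psi_{ja}\dot\psi_{ja}-\Lambda(v)-\rho\,\varphi-if_{ab}\,\psi_{ja}\psi_{jb}\right\},
\qquad\varphi=\mu^2-m^2\,,
\end{equation}
in which the vertical vector $v(t)$ is a Lagrange multiplier, as are $\rho$ and $f_{ab}$. Four observations show that this action is equivalent to (\ref{start}).

First, the choice of frame is immaterial. The one-form of (\ref{genact}) and its spin-shell constraint functions can be written as
\begin{equation}\label{covform}
\theta=\langle\widehat W,dU\rangle+\frac i2\chi_a\cdot d\chi_a\,,\qquad\Lambda(v)=\langle\widehat W,v\rangle\,,
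\end{equation}
where $\widehat W=W-\cA$. A change of frame at fixed $(U,\widehat W,\chi)$ is thus a canonical transformation of $(U,W,\psi)$ that preserves the constraints. In particular, we may use frames defined only on open sets that cover $\Omega$.

Second, the constraints are first class. The boost frame depends only on $P$, so in this frame $\omega(v)=0$ and $\Lambda(v)=\langle W,v\rangle$. Hence, in every frame,
\begin{equation}\label{algebra}
\{\Lambda(v),\Lambda(v')\}_{PB}=-\Lambda([v,v'])\,,\qquad\{\Lambda(v),\varphi\}_{PB}=0\,,
\end{equation}
and the commutator of vertical fields is vertical. Both $\Lambda$ and $\varphi$ are $SO(\cN)$ invariant.

Third, the reduced phase superspace is $\cM$. Since $dP$ is surjective, a covector $\widehat W$ that annihilates its kernel equals $-Y\cdot dP$ for a unique $Y$. The surface $\cC$ defined by $\Lambda=\varphi=0$ therefore maps onto $\cC_0$, with the same fibres as $U\mapsto P$, and on it $d\theta$ is the pullback of $d\theta_0$. The null directions of $d\theta$ on $\cC$ are then precisely those tangent to the fibres of $\cC\to\cM$. These fibres are connected, so they are the gauge orbits. Also, $\psi_{ja}\psi_{jb}=\chi_a\cdot\chi_b$.

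Fourth, the linear action of $G$ on $(U,\widehat W,\chi)$ preserves $\theta$ and $\cC$, and it commutes with the projection to $\cC_0$. As $Y\cdot P$ is Lorentz invariant, the Lorentz charges of the two actions agree. So do the momenta, by construction.

We conclude that \emph{the action (\ref{genact}) describes the massive spinning particle for every $D\ge3$ and every $\cN$, with unconstrained spin variables $\psi$ and no fermionic gauge invariance.} Since $\psi_{ja}=E_j\cdot\chi_a$, these variables are Lorentz scalars precisely when the frame is \emph{covariant}, meaning that $E_j(gU)=gE_j(U)$ for $g\in G$. In that case $\cA$ is covariant too, and $W$ transforms linearly.

\section{Massive 10D spinning particle}\label{sec:10}

We use the following standard facts \cite{Sudbery,Baez}. A Majorana--Weyl spinor is a column $u\in\bO^2$. So is a spinor $\kappa$ of the opposite chirality, with $\langle\kappa,u\rangle=\re(\kappa^\dagger u)$; we also write $\langle s,t\rangle=\re(\bar st)$ for single octonions. A vector is a hermitian matrix $V$, with $V^2=-\det V$, and $V^\sharp=(\tr V)\bI-V$ transforms in the dual representation. The bilinear
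\begin{equation}
B(u,u')=uu'^\dagger+u'u^\dagger
\end{equation}
is a vector. The Lorentz group contains, for all $z,w\in\bO$, the null rotations
\begin{equation}
L_z(u_1,u_2)=(u_1,\,u_2+zu_1)\,,\qquad N_w(u_1,u_2)=(u_1+wu_2,\,u_2)\,.
\end{equation}
Its subgroup $\Spin(8)$ is transitive on pairs of unit octonions $(u_1,u_2)$. The stabilizer of $(1,1)$ is the automorphism group $G_2$ of $\bO$, which acts entry by entry on spinors and vectors.

Let $U$ be the $2\times2$ matrix whose columns are two spinors $U^1,U^2$, so that $P=UU^\dagger$, and take $\Omega=\{\mu>0\}$. Where $U_{11}\ne0$ we have the Gauss decomposition
\begin{equation}\label{gauss}
U=g\begin{pmatrix}x&0\\0&\Delta\end{pmatrix},\qquad g=L_zN_w\,,\qquad\mu=|x||\Delta|\,,
\end{equation}
with
\begin{equation}
x=U_{11}\,,\qquad z=U_{21}x^{-1}\,,\qquad\Delta=U_{22}-zU_{12}\,,\qquad w=U_{12}\Delta^{-1}\,.
\end{equation}
Here $g$ is a composition of Lorentz transformations, applied to each column; it is not a matrix product. If $U_{11}=0$ then $U_{21}\ne0$, so this chart and its image under $N_{-1}$ cover $\Omega$. It suffices to give the action in the first chart.

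A boost and a $\Spin(8)$ rotation take ${\rm diag}(x,\Delta)$ to $\sqrt\mu\,\bI$. Any Lorentz transformation fixing $\bI$ fixes the null vectors $U^1U^{1\dagger}$ and $U^2U^{2\dagger}$, so it lies in $\Spin(8)$, and hence in $G_2$. This recovers a result explained by Hitchin \cite{Hitchin}:
\begin{equation}\label{orbit}
\Omega\cong\bR_+\times\Spin(1,9)/G_2\,.
\end{equation}
In particular $\Omega$ is connected, and each fibre of $P$ is a copy of $\Spin(9)/G_2$, of dimension 22.

We now need the vertical vector fields and a frame. For an associative algebra these are $UA$ and $U\Psi U^\dagger/\mu$, where
\begin{equation}
A=\begin{pmatrix}p&q\\-\bar q&r\end{pmatrix}\quad(\re p=\re r=0)\,,\qquad
\Psi=\begin{pmatrix}\psi_0&\psi\\ \bar\psi&-\psi_0\end{pmatrix}\quad(\psi_0\ {\rm real})\,.
\end{equation}
Over $\bO$ these matrices have 22 and 9 real components. To correct the associative formulae we use the ``$X$-product'' of Cederwall and Preitschopf \cite{CP},
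\begin{equation}\label{star}
s*t:=(sx^{-1})(xt)=x^{-1}\big((xs)t\big)=\big(s(t\bar x)\big)\bar x^{-1}\,.
\end{equation}
The equalities are the left and right Moufang identities. This product has unit $1$ and satisfies $|s*t|=|s||t|$, so it obeys the usual rules of a composition algebra, such as $\langle s*t,t'\rangle=\langle s,t'*\bar t\rangle$. We set
\begin{equation}\label{ydef}
y=\Delta*\bar q\qquad\Rightarrow\qquad x\bar y=(xq)\bar\Delta\,,
\end{equation}
where the last form of (\ref{star}) has been used, and we define
\begin{equation}\label{defs}
U\circ A=g\begin{pmatrix}xp&xq\\-y&\Delta*r\end{pmatrix},\qquad
E(\Psi)=\frac1\mu\;g\cdot\begin{pmatrix}|x|^2\psi_0&(x\psi)\bar\Delta\\ \Delta(\bar\psi\bar x)&-|\Delta|^2\psi_0\end{pmatrix}.
\end{equation}
In the second formula $g$ acts in the vector representation.

Since $P=g\cdot{\rm diag}(|x|^2,|\Delta|^2)$, we see that $E(\Psi)\cdot P=0$ and $E(\Psi)^2=\psi_0^2+|\psi|^2$. So $E$ is a frame. For the variation $\delta U=U\circ A$, we have $\langle x,xp\rangle=\langle\Delta,\Delta*r\rangle=0$, and (\ref{ydef}) then gives
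\begin{equation}\label{dk}
\delta(U^2U^{2\dagger})=-\delta(U^1U^{1\dagger})=g\cdot\begin{pmatrix}0&(xq)\bar\Delta\\ \Delta(\bar q\bar x)&0\end{pmatrix}.
\end{equation}
So $U\circ A$ is vertical. The map $A\mapsto U\circ A$ is injective, and therefore yields all 22 vertical directions.

It remains to compute $\omega$, for which we vary $E(\Psi)$ at fixed $\Psi$. We may write
\begin{equation}\label{Ebil}
\mu E(\Psi)=\psi_0\big(U^1U^{1\dagger}-U^2U^{2\dagger}\big)+B(\eta,U^2)\,,\qquad\eta=L_z(x\psi,0)=g(x\psi,0)\,.
\end{equation}
From (\ref{defs}) we have $\delta U^1=L_z(xp-wy,\,-y)$, whereas variation of $U^1=L_z(x,0)$ gives $\delta U^1=L_z(\delta x,\,\delta z\,x)$. Hence
\begin{equation}
\delta x=xp-wy\,,\qquad\delta z=-yx^{-1}\,,
\end{equation}
and
\begin{equation}
\delta\eta=L_z\big(\delta x\,\psi,\ -y*\psi\big)=g\big(\delta x\,\psi+w(y*\psi),\ -y*\psi\big)\,.
\end{equation}
The matrix $g^{-1}\cdot[B(\delta\eta,U^2)+B(\eta,\delta U^2)]$ therefore has the entries
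\begin{align}
(1,1):&\quad 2\langle x\psi,xq\rangle=2|x|^2\langle q,\psi\rangle\,,\nonumber\\
(2,2):&\quad -2\langle y*\psi,\Delta\rangle=-2\langle\Delta*\bar q,\Delta*\bar\psi\rangle=-2|\Delta|^2\langle q,\psi\rangle\,,\\
(1,2):&\quad \big[(xp)\psi-(wy)\psi+w(y*\psi)\big]\bar\Delta+(x\psi)\,\overline{(\Delta*r)}\,.\nonumber
\end{align}
Adding the contribution from (\ref{dk}), and using $\delta\mu=0$, we find that $\delta E(\Psi)=E(\omega_A\Psi)$. Here $\omega_A\Psi$ is the traceless hermitian matrix with
\begin{align}\label{omega}
(\omega_A\Psi)_{11}&=2\langle q,\psi\rangle\,,\nonumber\\
(\omega_A\Psi)_{12}&=p*\psi-2q\psi_0+x^{-1}\Big[\big((x\psi)\,\overline{(\Delta*r)}\big)\bar\Delta^{-1}+w(y*\psi)-(wy)\psi\Big]\,.
\end{align}

This result is linear in $\Psi$, so we may now take the nine real components of $\Psi$ to anticommute. The general action (\ref{genact}) becomes
\begin{align}\label{10Dact}
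S=\int\!dt\,\Big\{&\re\tr\big[W^\dagger(\dot U-U\circ A)\big]+\frac i4\re\tr\big[\Psi_a(\dot\Psi_a+\omega_A\Psi_a)\big]\nonumber\\
&-\rho\big[\det(UU^\dagger)-m^2\big]-\frac i2f_{ab}\,\re\tr(\Psi_a\Psi_b)\Big\}\,,
\end{align}
where ``Re'' refers to the octonion units only. The incidence relation (\ref{incidence}) is $\widehat W=Y^\sharp U$.

The matrix $A(t)$ is the Lagrange multiplier for an anti-hermitian matrix of constraints. By section \ref{sec:general}, \emph{the two-twistor action (\ref{10Dact}) is equivalent to that of the massive 10D spinning particle}. For $\cN=1$ there are $22+1$ first-class constraints on a phase superspace of dimension $(64|9)$, which leaves dimension $(18|9)$.

If all variables are restricted to $\bR$, $\bC$ or $\bH$, then $*$ is the ordinary product and the last two terms of (\ref{omega}) cancel. We get $U\circ A=UA$ and $\omega_A\Psi=[A,\Psi]$. Up to conventions, (\ref{10Dact}) is then the $D=3,4,6$ action of \cite{MRT}, in the matrix notation of \cite{ABT}.

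\subsection{Lorentz and $\Spin(9)$ invariance}

For $\psi=1$ we have $\eta=U^1$, so (\ref{Ebil}) shows that the frame vectors multiplying $\psi_0$ and $\re\psi$ are covariant. These two spin variables are Lorentz scalars. The other seven undergo a $U$-dependent orthogonal transformation, both under Lorentz transformations and on passing to the second chart. No frame does better: a covariant vector must be fixed by the stabilizer of $U$, and ${\bf9}={\bf1}+{\bf1}+{\bf7}$ under $G_2$.

Lorentz invariance is manifest in the variables of (\ref{covform}), in which the spin-shell constraints also have a polynomial form. Consider the spinor
\begin{equation}
C(u,\kappa)=(uu^\dagger)\kappa-\langle\kappa,u\rangle\,u\,,
\end{equation}
which is the covariant constraint function of the massless particle \cite{Berkovits,Cederwall,BC}. Our 22 constraints are equivalent to
\begin{equation}\label{poly}
C(U\tau,\widehat W\tau)=0\quad{\rm for\ all}\ \tau\in\bR^2\,,\qquad\langle\widehat W_1,U^2\rangle=\langle\widehat W_2,U^1\rangle\,.
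\end{equation}
By (\ref{orbit}) it is enough to check this at $U=\bI$. There $C=\tau\,{\rm Im}(\tau^T\widehat W\tau)$, so (\ref{poly}) says that $\widehat W$ is hermitian, which is the incidence relation.

The algebra (\ref{algebra}) of the 22 constraints has structure functions, but there is also a genuine $\Spin(9)$ gauge group. It acts by
\begin{equation}
U\to b(P)\,h\,b(P)^{-1}U\,,\qquad h\in\Spin(9)\,,
\end{equation}
with $\chi$ fixed. This is a group action because it preserves $P$, and its orbits are the fibres $\Spin(9)/G_2$. Its 36 generators therefore span the vertical vectors. The corresponding functions $\Lambda(v)$ close on the Lie algebra of $\Spin(9)$, and they satisfy 14 linear relations at each $U$. This explains the count $22+14=36$ of \cite{MRT}.

However, $\Psi$ is not a linear $\bf9$ of this group, as was tentatively suggested there. If it were, the 14 generators that fix $U$ would impose additional constraints on $\Psi$ alone.

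\subsection{Quantum theory}

Quantization is simplest in the boost frame, where $\Lambda(v)$ becomes $-i$ times the derivative along $v$. These operators represent (\ref{algebra}) without anomaly. As the fibres are connected, physical wavefunctions depend on $U$ only through $P$, and they take values in a module for $\{\hat\psi_{ja},\hat\psi_{kb}\}=\delta_{jk}\delta_{ab}$.

For $\cN=1$ this module is the $\bf16$ of $\Spin(9)$, as required for spin $\frac12$. For $\cN=2$ it is the exterior algebra of the $\bf9$, from which a worldline Chern--Simons term selects one degree. Both agree with the known spectrum \cite{BDH,HPPT2}.

\section{Scalar spin variables}\label{sec:scalar}

We now ask when the spin variables can be Lorentz scalars, as they are in \cite{MRT}. To make the lower bound independent of our construction, we define a \emph{scalar $n$-twistor model} by just two conditions:
\begin{itemize}
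\item[(i)] The phase superspace is open in $\cS\times\cS^*\times\bR^{0|k}$, for some $k$. The Lorentz group acts linearly on $(U,W)$ and trivially on the anticommuting coordinates. The Poincar\'e charges are $P(U)$ and $J(T)=\langle W,TU\rangle$, for $T$ in the Lie algebra $\mathfrak g$ of $G$.
\item[(ii)] The constraints define a Lorentz-invariant sub-supermanifold $\cC$. The quotient by gauge transformations is a Lorentz-equivariant submersion of $\cC$ onto $\cM$ that identifies the Poincar\'e charges.
\end{itemize}
Nothing is assumed about the number, form or class of the constraints, or about the chiralities of the spinors. For $\cN\ge1$ we shall show that \emph{such a model exists if some $U\in\cS$ has trivial stabilizer in $G$, and only if some $U\in\cS$ has discrete stabilizer}. Both conditions lead to (\ref{table}).

\subsection{Necessity}

Take the point of $\cM$ with $P=(m,\vec0)$, $Y=0$ and $\chi=0$, at which $J=0$. Let $(U,W)$ be a point above it in the body of $\cC$, and let $H\subset K$ be the stabilizer of $(U,W)$. By (i), $H$ acts trivially on the odd tangent space of $\cC$. By (ii), this space maps equivariantly onto the odd tangent space of $\cM$, which consists of $\cN$ copies of the vector representation of $K$. Hence $H\subset\{\pm1\}$.

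We must convert this into a statement about spinors $U$ alone. Use the $K$-invariant scalar product to regard $W$ as an element of $\cS$. Then $J=0$ says that $W$ is orthogonal to $\mathfrak gU$. Write $\mathfrak g=\mathfrak m\oplus\mathfrak h$, where $\mathfrak h$ is the stabilizer algebra of $U$. Since $\mathfrak h$ consists of rotations and preserves $\mathfrak gU$, it also preserves $(\mathfrak gU)^\perp$. Consider the linear map
\begin{equation}
\mathfrak m\oplus\mathfrak h\to\cS\,,\qquad(T_1,T_2)\mapsto T_1U+T_2W+\epsilon\,T_1W\,.
\end{equation}
It is injective for $\epsilon=0$, because $T_1U$ and $T_2W$ are orthogonal and $H$ is finite. It is therefore injective for small $\epsilon\ne0$. But it sends $(T_1,\epsilon T_2)$ to $(T_1+T_2)(U+\epsilon W)$. So $U+\epsilon W$ has discrete stabilizer.

\subsection{Sufficiency}

Suppose that $U_0$ has trivial stabilizer. Then $P(U_0)$ is timelike. Otherwise (\ref{causal}) would put $U_0$ in an eigenspace of some boost, and it would be fixed by the null rotations that raise its boost weight. After a boost and a rescaling, we may assume that $U_0$ lies in the manifold $R=\{U:P(U)=(m,\vec0)\}$.

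The compact group $K$ acts on $R$, and its orbit through $U_0$ is free. The slice theorem \cite{Bredon} then provides a ball $\Sigma\subset R$ through $U_0$ such that $K\times\Sigma\to R$ is a diffeomorphism onto an open subset. By (\ref{product}), the map $(s,g,\sigma)\mapsto s\,g\sigma$ is a diffeomorphism from $\bR_+\times G\times\Sigma$ onto an open set $\Omega$ of the kind required in section \ref{sec:general}. If $\hat e_j$ are the coordinate axes, then
\begin{equation}
E_j(s\,g\sigma)=g\,\hat e_j
\end{equation}
is a covariant frame, and (\ref{genact}) is a scalar model.

Its constraints have a simple form. Right multiplication of $g$ by $K$ is a gauge invariance that commutes with the Lorentz group, and $\psi$ transforms under it as a vector. For a rotation generator $T$, the constraint function is
\begin{equation}
\Lambda_T=J(gTg^{-1})-\frac i2\,T_{jk}\,\psi_{ja}\psi_{ka}\,.
\end{equation}
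The other spin-shell constraints set to zero the momenta conjugate to $\sigma$. They do not involve $\psi$, and they generalize the extra $U(1)$ constraint found for $D=4$ in \cite{MRT}.

\subsection{Counting twistors}

A discrete stabilizer requires $d\ge\dim G$. For a single spinor we have
\begin{equation}
\begin{array}{c|cccccccccccc}
D&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
d&2&4&8&8&16&16&16&16&32&64&128&128\\
\dim G&3&6&10&15&21&28&36&45&55&66&78&91
\end{array}
\end{equation}
so $n(D)\ge2$ for $D\le12$. Discreteness of the stabilizer is an open condition on $U$, so to exclude it everywhere it suffices to exclude it on a dense set.

\paragraph{$3\le D\le6$.} For $D=3,4,6$ the group $G$ consists of $2\times2$ matrices over $\bR,\bC,\bH$, and $U=\bI$ has trivial stabilizer. The case $D=5$ follows by restriction from $D=6$. Thus $n(D)=2$.

\paragraph{$7\le D\le10$.} Here $G$ is the subgroup of $\Spin(1,9)$ that fixes $10-D$ orthonormal spacelike vectors, and each spinor is a pair of octonions. For $D=10$ we may assume that $n\ge3$, since omitting a spinor can only enlarge the stabilizer, and then two of the spinors have the same chirality. In all cases, therefore, two of the spinors can generically be brought to the form $\sqrt\mu\,\bI$ by a $\Spin(1,9)$ transformation. The stabilizer in $G$ is then conjugate to the subgroup of $G_2$ that fixes
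\begin{equation}
\nu=(10-D)+2(n-2)
\end{equation}
octonions: the off-diagonal entry of each vector, and the two entries of each remaining spinor.

If $\nu\le2$, these octonions lie in a quaternion subalgebra, which is fixed pointwise by an $SU(2)\subset G_2$. If $\nu\ge3$, we may choose them to include the standard generators $\oi,\oj,\ol$ of $\bO=\bH\oplus\bH\ol$, assigning the first $10-D$ of these to the vectors. The stabilizer is then trivial. This gives $n(D)=2,3,3,4$ for $D=7,8,9,10$.

For $D=10$ and $n=4$ a covariant frame can be given explicitly. Take $(U^1,U^2)=\bI$, $U^3=(\oi,-\oj)$ and $U^4=(\ol,\ok\ol-\oi)$, where $\ok=\oi\oj$. The three bilinears $B(U^I,U^J)$ with $I,J\le2$ span the real symmetric matrices. The other seven have off-diagonal entries proportional to
\begin{equation}
\oi\,,\quad\oj\,,\quad\ok\,,\quad\ol\,,\quad\oi-\ok\ol\,,\quad\ok+\oi\ol\,,\quad1+2\,\oj\ol\,.
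\end{equation}
The ten bilinears are therefore a basis for spacetime at this point, and hence on a dense open set. On any component of this set, the Gram--Schmidt process, applied to $P$ followed by the nine bilinears other than $B(U^1,U^1)$, yields a covariant frame.

\paragraph{$D=11$.} A Majorana spinor is a pair $(u,\kappa)$ of 10D spinors of opposite chirality. Its vector bilinear has 10D part $uu^\dagger+(\kappa\kappa^\dagger)^\sharp$, and its last component is a non-zero multiple of $\langle\kappa,u\rangle$. Take two such spinors with $(u^1,u^2)=\bI$, $\kappa^1=(\alpha,\beta)$ and $\kappa^2=(\alpha',\beta')$, where
\begin{equation}
\alpha=\oi\,,\qquad\beta=\oj\,,\qquad\alpha'=1+\ol\,,\qquad\bar\beta'=\alpha^{-1}(1-\alpha'\bar\beta)\,.
\end{equation}
The 10D part of their mixed bilinear has off-diagonal entry $1-\alpha\bar\beta'-\alpha'\bar\beta=0$. Its diagonal entries also vanish, since they are twice
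\begin{equation}
\langle\alpha,\alpha'\rangle=0\,,\qquad
\langle\beta,\beta'\rangle=\langle\alpha\bar\beta,1-\alpha'\bar\beta\rangle=\langle\alpha,\beta\rangle-\langle\alpha,\alpha'\rangle=0\,.
\end{equation}
Its last component is a non-zero multiple of $\re(\alpha'+\beta)=1$. The stabilizer therefore fixes the last axis and lies in $\Spin(1,9)$. It fixes $(u^1,u^2)$, so it lies in $G_2$, and it fixes $\oi,\oj,\ol$, so it is trivial. Thus $n(11)=2$.

\paragraph{$D\ge12$.} We show in the appendix that for $D\ge14$ almost every single spinor has trivial stabilizer. A 14D spinor restricts to one 13D spinor, and to two 12D spinors. Hence $n(12)=2$, and $n(D)=1$ for $D\ge13$. This completes the proof of (\ref{table}).

\section{Discussion}

We have shown that the massive spinning particle has a twistor action without local worldline supersymmetry in every dimension $D\ge3$. What associativity provides for $D=3,4,6$ is a \emph{linear} action of the gauge group, and hence quadratic spin-shell constraints. In the canonical variables, our 10D two-twistor action is instead rational. Our scalar models are in general also non-polynomial, and they are defined on a Lorentz-invariant open set of spinors.

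The general construction combines two familiar ideas. One is the moving frame, which in the Lorentz-harmonic approach is an independent group-valued variable (see \cite{BT} and references therein); here it is a function of a few unconstrained spinors. The other is the shift of a momentum by a connection, as in Sternberg's minimal coupling \cite{Sternberg}. The results that we believe to be new are the action (\ref{10Dact}), the criterion of section \ref{sec:scalar}, and the twistor numbers (\ref{table}).

The lower bounds in (\ref{table}) assume that the momentum is the bilinear (\ref{PU}). They do not apply to models in which translations are realized differently, as happens in two-time physics \cite{BP}. Nor do they apply to the spinless particle, for which section \ref{sec:general} needs only that $P(U)$ be timelike.

We have considered only free particles of non-zero mass. The frame (\ref{defs}) is singular at $\mu=0$, so the massless limit would need a separate treatment. It would also be interesting to know whether (\ref{10Dact}) leads to a twistor description of massless spinning particles in ${\rm AdS}_{11}$, as its associative versions do for ${\rm AdS}_{4,5,7}$ \cite{ABT}.

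\section{Appendix: Spinor stabilizers for $D\ge14$}

Generic stabilizers of irreducible complex spinors are well known \cite{Elashvili,GG}. For completeness, we prove here the real statement that we need, by the standard method of comparing fixed spaces with conjugacy classes (see \cite{GG}).

Let $\cS$ be one irreducible real spinor representation. Its dimension is $d=128$ for $D=14$, $d=256$ for $15\le D\le18$, and $d\ge2^{\lfloor(D-1)/2\rfloor}$ in general. By (\ref{causal}), the spinors with null $P$ lie in a $(D-2)$-parameter family of subspaces of dimension $d/2$, which has measure zero. The stabilizer of any other spinor is conjugate to a closed subgroup of $K$. If non-trivial, it contains an element of prime order, which is conjugate to an element $h$ of a fixed maximal torus of $K$. There are countably many such $h$.

Let $c$ be the dimension of the conjugacy class of $h$ in $G$, and let $fd$ be the dimension of its fixed space. The spinors fixed by some conjugate of $h$ form the smooth image of a manifold of dimension $c+fd$. It therefore suffices to prove that
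\begin{equation}\label{need}
c<(1-f)\,d\,.
\end{equation}

In the vector representation, $h$ rotates a set of orthogonal planes by phases $z_j$. Let $s$ be the number of these that differ from 1. The eigenvalues of $h$ on $\cS\otimes\bC$ are labelled by one sign for each plane. All choices of signs occur with equal multiplicity, and reversing the $j$th sign multiplies the eigenvalue by $z_j^{\pm1}$. If $s=0$ then $h=-1$ and $c=f=0$. Otherwise $f\le\frac12$, and this gives (\ref{need}) in three cases:
\begin{itemize}
\item if $D\ge19$, because $c\le\dim G<d/2$;
\item if $h$ has order 2, because $c=2s(D-2s)\le D^2/4<d/2$;
\item if $s\le2$, because $h$ commutes with $\Spin(1,D-5)$, so that $c\le4D-10<d/2$.
\end{itemize}

There remain the elements of odd order with $s\ge3$, for $14\le D\le18$. Choose three phases $z_1,z_2,z_3\ne1$ and fix all the other signs. The eight remaining choices are the vertices of a cube, and no two vertices with eigenvalue 1 are adjacent. If there were four of them, they would form a regular tetrahedron. After inverting some phases, this would imply $z_1z_2=z_2z_3=z_1z_3=1$ and hence $z_1^2=1$, which is impossible for odd order. So $f\le\frac38$. This settles $15\le D\le18$, where $c\le153<160$.

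Finally, let $D=14$. Suppose first that three of the non-trivial phases are distinct even up to inversion. Two vertices of their cube that differ in two signs then have different eigenvalues. Any three vertices include such a pair, so $f\le\frac14$, and $c\le91<96$.

Otherwise the non-trivial phases fall into at most two classes, of sizes $s_1+s_2=s$, with $3\le s\le6$. The centralizer algebra of $h$ then contains $u(s_1)\oplus u(s_2)\oplus so(1,13-2s)$, whose dimension is at least
\begin{equation}
\tfrac12s^2+(7-s)(13-2s)>18\,.
\end{equation}
Hence $c<73<80=\frac58d$, and (\ref{need}) holds in all cases.

\end{document}
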